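# Optimal Strong Convergence of the UBU Integrator for Underdamped Langevin Dynamics beyond Lipschitz Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Underdamped Langevin dynamics is often simulated with forces that are not Lipschitz continuous, and in that case the known strong convergence rates are close to 1/2. We determine the optimal rate for position-dependent forces. If the force has Hölder–Zygmund regularity $\alpha\in(1/2,3/2)$, the standard UBU splitting converges with strong order $\alpha+1/2$ in every $L^p$. No algorithm with the same number of force evaluations has a higher mean-square order, even if it is adaptive, randomized and given the whole Brownian path. We also treat the critical regularity $1/2$, which includes discontinuous forces of bounded variation. There, for an initial position with bounded density, UBU converges in probability with every order below one. The proofs rest on a gain of half a derivative by velocity averaging.

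## 1 Introduction

Molecular simulation and Bayesian computation both rely on trajectories of the underdamped Langevin dynamics (ULD)

$$
dX_t=V_t\,dt,\qquad dV_t=\big(F(X_t)-\gamma V_t\big)\,dt+\sigma\,dW_t,\qquad t\in[0,T]. \tag{1.1}
$$

Here $W$ is a $d$-dimensional Brownian motion, $\gamma\ge0$, $\sigma>0$, and $F:\mathbb R^d\to\mathbb R^d$ is the force. When $F=-\nabla U$ and $\sigma^2=2\gamma$, the position is used to sample the density proportional to $e^{-U}$. Many potentials have a non-Lipschitz gradient. Examples are $|x|^2/2+\sum_i|x_i|^{1+\alpha}$ with $0<\alpha<1$, and the lasso potential, whose gradient jumps.

For Lipschitz forces, strong approximation of (1.1) is well understood. The randomized midpoint method has order $3/2$ [20], which is optimal by a theorem of Cao, Lu and Wang [3]. The UBU splitting is known to have order one, and order two if $\nabla F$ is also Lipschitz [19]. Recently, deterministic midpoint methods were shown to have a smaller error in distribution than their pathwise bounds suggest [8].

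Much less is known without Lipschitz continuity. Strong well-posedness holds for $\alpha$-Hölder forces with $\alpha>2/3$ [7], and a recent preprint treats drifts that are $1/2$-Hölder in the position [23]. Leobacher and Szölgyenyi [16] proved order almost $1/4$ for the Euler scheme with piecewise Lipschitz drift and degenerate noise, provided that the noise acts across the discontinuities.

The closest work is by Hao, Lê and Ling [13]. For a class of singular drifts that may also depend on time and velocity, they obtained strong order about $1/2$ for a tamed Euler scheme. They assume $2/3$ of a derivative in the position, observe that this regularity hardly enters their rate, and raise the possibility that it could improve the rate. For comparison, the Euler scheme has order almost $(1+\alpha)/2$ for nondegenerate noise [2], and order one for differentiable fractional noise [21].

This leaves two questions.

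**(Q1).** *What is the best strong order for ULD when the force has regularity $\alpha$, and does a practical integrator attain it?*

**(Q2).** *What rate remains at the exponent $1/2$, and for discontinuous forces?*

We answer both with the unmodified UBU scheme. The argument has three steps.

- We interpolate the numerical solution by a process with an adapted drift, so that Girsanov's theorem compares it with the force-free process.
- We bound the error by two time integrals: a quadrature error of $F$, and an integral of a smoothed $\nabla F$.
- We show that time integration along the force-free process gains half a derivative. This gain gives both the threshold $1/2$ and the order $\alpha+1/2$.

Our contributions are the following.

- **Order $\alpha+1/2$.** For $\alpha\in(1/2,3/2)$, UBU has this order in all $L^p$, without logarithmic loss (Theorem 5.1). To our knowledge, no order above one was known for any class of non-Lipschitz forces.
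- **Optimality.** The order cannot be improved by any algorithm based on force evaluations (Theorem 5.2). This settles (Q1) in the stated range, and with it the question of [13] for position-dependent forces.
- **Critical and discontinuous forces.** The error is $h\exp\big(O(\sqrt{\log(1/h)})\big)$ in probability (Theorem 5.3).

| Method | Regularity in position | Strong order |
|---|---|---|
| Randomized midpoint [20, 3] | Lipschitz | $3/2$, optimal |
| UBU [19] | Lipschitz | $1$ |
| Tamed Euler [13] | $2/3$ of a derivative | about $1/2$ |
| **UBU (this paper)** | $\alpha\in(1/2,3/2)$ | $\alpha+1/2$, optimal |
| **UBU (this paper)** | bounded variation, or $1/2$-Hölder | almost $1$, in probability |

Several ingredients come from earlier work. The reduction to a quadrature problem and its transfer by Girsanov's theorem are used in [9, 18, 13]. Averaging $\nabla F$ along paths goes back to [10, 5], and the passage from conditional bounds to higher moments is used for numerical schemes in [15]. The gain of half a derivative is a probabilistic form of velocity averaging [12]; see [6] for a related approach to rough Hamiltonian flows. The lower bound follows the bump-function method of [1, 3].

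Section 2 fixes the scheme and the assumptions, and Section 3 develops the error framework. Section 4 states the two key estimates, from which Section 5 derives the main results. These estimates are proved in Sections 6 and 7, and Section 8 concludes.

## 2 The UBU scheme and the assumptions

### 2.1 Notation

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|g\|_\infty$ for the supremum of a function on $\mathbb R^d$. For a path $u$, let $u^*=\sup_{t\le T}|u_t|$, let $u'$ be its time derivative, and let $|u|_{L^2}$ be its norm in $L^2(0,T)$. Constants $c,C>0$ may depend on $d,T,\gamma,\sigma$ and the parameters of the statement at hand, but never on the stepsize or on a frequency.

Put $\psi(t)=e^{-\gamma t}$ and $\kappa(t)=\int_0^t\psi(r)\,dr$, so that $\kappa'+\gamma\kappa=1$. The *free process* $Y$, and its perturbation by a progressively measurable drift $b$, are

$$
Y_t=X_0+\kappa(t)V_0+\sigma\int_0^t\kappa(t-r)\,dW_r,\qquad Y^b_t=Y_t+\int_0^t\kappa(t-r)\,b_r\,dr .
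$$

A *solution* of (1.1) means a weak solution, on any filtered space. It satisfies $X=Y^{F(X)}$ and $V=X'$.

### 2.2 The scheme

Let $h=T/N\le1$, $t_k=kh$ and $s_k=t_k+h/2$. UBU follows the free dynamics and adds a velocity kick at each midpoint. In variation-of-constants form (see [19] and [17, Section 2.2]), it reads

$$
\bar X_t=Y_t+h\sum_{s_k<t}\kappa(t-s_k)f_k,\qquad \bar V_t=Y'_t+h\sum_{s_k<t}\psi(t-s_k)f_k,\qquad f_k=F(\bar X_{s_k}).
$$

The scheme is explicit and uses $N$ force evaluations. For a function $g$ and a path $y$, define

$$
I_t(g;y)=\int_0^tg(y_r)\,dr,\qquad Q_n(g;y)=I_{t_n}(g;y)-h\sum_{k<n}g(y_{s_k}).
$$

### 2.3 Assumptions on the force

**Assumption 2.1 (Regularity $\alpha$).** $F$ is continuous, $\alpha\in(1/2,3/2)$, $|F(0)|\le L$, and for all $x$ and all $|y|\le1$,

$$
|F(x+y)-F(x)|\le L,\qquad |F(x+y)-2F(x)+F(x-y)|\le L|y|^\alpha .
$$

For $\alpha<1$ this covers sums of a Lipschitz map and an $\alpha$-Hölder map. For $\alpha=1$ it is a Zygmund condition, weaker than Lipschitz continuity. For $\alpha>1$ it covers Lipschitz maps with an $(\alpha-1)$-Hölder derivative.

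**Assumption 2.2 (Critical regularity).** $F$ is Borel, $|F(x)|\le L(1+|x|)$, and for every $r>0$ there is $C_r$ with

$$
\int_{|x|\le r}|F(x+y)-F(x)|^2\,dx\le C_r|y|,\qquad |y|\le1 .
$$

Under the growth bound, this holds if $F$ is locally $1/2$-Hölder or locally of bounded variation. In particular, it holds for gradients of convex potentials of at most quadratic growth.

Under either assumption $F$ grows at most linearly, so solutions exist by Girsanov's theorem. With $\Theta=1+|X_0|+|V_0|+W^*$, Gronwall's inequality gives

$$
X^*+V^*+\bar X^*+\bar V^*+F(X)^*+\max_k|f_k|\le C\Theta. \tag{2.1}
$$

For $\lambda\ge1$, let $\mathcal A_\lambda$ be the set of bounded functions with Fourier transform supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. Bernstein's inequality gives $\|\nabla^jg\|_\infty\le C\lambda^j\|g\|_\infty$ for $g\in\mathcal A_\lambda$.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $\{|\xi|\le1\}$ and to $0$ on $\{|\xi|\ge2\}$. Let $S_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$, and put $F_\lambda=(S_\lambda-S_{\lambda/2})F$ for $\lambda=2,4,8,\dots$. The kernel of $S_\lambda-S_{\lambda/2}$ is even, rapidly decreasing and of mean zero. Hence Assumption 2.1 gives

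$$
F=S_1F+\sum_\lambda F_\lambda,\qquad F_\lambda\in\mathcal A_\lambda,\qquad\|F_\lambda\|_\infty\le C\lambda^{-\alpha}, \tag{2.2}
$$

and $S_1F$ has bounded first and second derivatives. Set $\beta=\alpha/2+1/4$. Since $\beta<\min(\alpha,1)$, summing (2.2) yields

$$
|F(x)-F(y)|\le C\big(|x-y|^\beta+|x-y|\big),\qquad 2\beta=\alpha+\tfrac12. \tag{2.3}
$$

## 3 A general framework for strong error analysis without Lipschitz continuity

The following pathwise bound involves $\nabla F$ only through a time integral.

**Theorem 3.1 (Pathwise stability).** *Let $X$ be a solution of (1.1), let $\tilde X=Y^b$ for a drift $b$ with bounded paths, and let $G\in C^1(\mathbb R^d;\mathbb R^d)$. Define*

$$
A_t=\int_0^1I_t\big(\nabla G;(1-\theta)X+\theta\tilde X\big)\,d\theta,\qquad D_t=\int_0^t\big(b_r-F(\tilde X_r)\big)\,dr,
$$

$$
R_t=D_t+I_t(F-G;\tilde X)-I_t(F-G;X).
$$

*Then $e=\tilde X-X$ satisfies*

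$$
e^*\le \exp\big(C(1+|A|_{L^2})\big)\,|R|_{L^2},\qquad e^*+(e')^*\le \exp\big(C(1+A^*)\big)\,R^*, \tag{3.1}
$$

*where $C$ depends only on $\gamma$ and $T$.*

*Proof.* We have $e_0=0$ and $e'_t+\gamma e_t=\int_0^t(b_r-F(X_r))\,dr$. Since $A'_re_r=G(\tilde X_r)-G(X_r)$, integration by parts gives

$$
e'_t+\gamma e_t=A_te_t-y_t+R_t,\qquad y_t=\int_0^tA_re'_r\,dr. \tag{3.2}
$$

Put $a=1+\gamma+|A|_{L^2}$, $m_t=a+|A_t|$ and $u_t=a|e_t|+|y_t|$. Then, almost everywhere,

$$
|e'|\le\frac ma\,u+|R|,\qquad u'\le m|e'|\le\frac{m^2}{a}\,u+m|R| .
$$

As $|m|_{L^2}^2\le2(T+1)a^2$, Gronwall's inequality gives $u^*\le \exp(2(T+1)a)\,|m|_{L^2}|R|_{L^2}$. This proves the first bound. Inserting it into the estimate for $|e'|$ proves the second. ∎

All paths appearing in $A$ and $R$ have the form $Y^b$. The next lemma replaces them by the free process.

**Lemma 3.1 (Change of measure).** *Let the initial state be deterministic and $b^*\le K\Theta$. There are $q,C<\infty$, depending on $b$ only through $K$, such that for every measurable $\Phi\ge0$,*

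$$
\mathbb E\,\Phi(Y^b)\le C\big(\mathbb E\,\Phi(Y)^q\big)^{1/q}.
$$

*If $b^*\le K$, this holds with $q=2$ for any initial law.*

*Proof.* Put $M=\sigma^{-1}\int b\cdot dW$ and $\mathcal E=\exp(-M_T-\langle M\rangle_T/2)$. Since $\Theta$ has Gaussian tails, Novikov's condition holds on short intervals, so $\mathbb E\,\mathcal E=1$ [14, Corollary 3.5.14]. Under $\mathcal E\,d\mathbb P$, the process $Y^b$ has the law of $Y$. With $\varepsilon=1/(q-1)$, Hölder's inequality gives

$$
\mathbb E\,\Phi(Y^b)\le\big(\mathbb E\,\Phi(Y)^q\big)^{1/q}\big(\mathbb E\,\mathcal E^{-\varepsilon}\big)^{1-1/q}.
$$

By the Cauchy–Schwarz inequality and the supermartingale property of stochastic exponentials,

$$
\mathbb E\,\mathcal E^{-\varepsilon}\le\big(\mathbb E\exp((2\varepsilon^2+\varepsilon)\langle M\rangle_T)\big)^{1/2}.
$$

The right-hand side is finite for small $\varepsilon$. If $b$ is bounded, the same argument applies to any initial law and any $\varepsilon$. ∎

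## 4 Averaging estimates and adapted interpolations

Our first proposition expresses the gain of half a derivative.

**Proposition 4.1 (Velocity averaging).** *Let $Y$ start from a deterministic state $(x,v)$, and let $p\ge2$. For $g\in\mathcal A_\lambda$,*

$$
\|I(g;Y)^*\|_p\le Cp\,\lambda^{-1/2}\|g\|_\infty, \tag{4.1}
$$

$$
\big\|\max_{n\le N}|Q_n(g;Y)|\big\|_p\le C_p(1+|v|)^2\min\{h^{1/2},h^2\lambda^{3/2}\}\,\|g\|_\infty . \tag{4.2}
$$

*For every $g\in C^2$ with bounded first and second derivatives,*

$$
\big\|\max_{n\le N}|Q_n(g;Y)|\big\|_p\le C_p(1+|v|)^2h^2\big(\|\nabla g\|_\infty+\|\nabla^2g\|_\infty\big). \tag{4.3}
$$

*The constants do not depend on $x$, $v$ or $g$, and $C$ does not depend on $p$.*

The UBU velocity has jumps, so Lemma 3.1 does not apply to $\bar X$. The second proposition provides substitutes for it.

**Proposition 4.2 (Adapted interpolations).** *In each case below there is a progressively measurable drift $b$, with $b^*\le C\Theta$, such that $\tilde X=Y^b$ satisfies $(\tilde X-\bar X)^*\le Ch^2\Theta$. Moreover, with $D$ as in Theorem 3.1, the following hold for $n\le N$ and $t\in[t_n,t_{n+1}]\cap[0,T]$.*

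1. *Under Assumption 2.1, $\ |\tilde X'_{t_n}-\bar V_{t_n}|+|D_t+Q_n(F;\tilde X)|\le Ch^{\alpha+1/2}\Theta$.*
2. *Under Assumption 2.2, $\ |D_t+Q_n(F;\tilde X)|\le Ch\Theta$.*

The proofs are given in Sections 6 and 7.

## 5 Main results: strong error bounds above and at the critical regularity

### 5.1 Error bounds for Hölder forces

**Theorem 5.1 (Strong order $\alpha+1/2$).** *Let Assumption 2.1 hold and let the initial state be deterministic. For every $p<\infty$ and every solution of (1.1),*

$$
\Big\|\max_{n\le N}\big(|X_{t_n}-\bar X_{t_n}|+|V_{t_n}-\bar V_{t_n}|\big)\Big\|_p\le Ch^{\alpha+1/2}.
$$

*The constant depends only on $d,\alpha,L,\gamma,\sigma,T,p$ and $|X_0|+|V_0|$.*

*Proof.* Take $\tilde X$ from Proposition 4.2(1). Choose $G=S_\Lambda F$ with $\Lambda$ dyadic and so large that $\|F-G\|_\infty\le h^2$. Then (3.1) and Proposition 4.2 bound the error by

$$
C\exp\big(C(1+A^*)\big)\Big(\max_n|Q_n(F;\tilde X)|+h^{\alpha+1/2}\Theta\Big). \tag{5.1}
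$$

We estimate the two factors separately.

*The quadrature error.* By (2.2), (4.2) and (4.3), for every finite $p\ge 2$,

$$
\big\|\max_n|Q_n(F;Y)|\big\|_p\le Ch^2+C\sum_{\lambda\le1/h}h^2\lambda^{3/2-\alpha}+C\sum_{\lambda>1/h}h^{1/2}\lambda^{-\alpha}\le Ch^{\alpha+1/2}.
$$

The sums run over dyadic $\lambda$, and we used $\alpha<3/2$. Lemma 3.1 transfers the bound to $\tilde X$.

*The stability factor.* Fix $\mu>0$. Since $\alpha>1/2$, estimate (4.1) gives, for all $p\ge2$ and $\Lambda_0\ge1$,

$$
\Big\|\sum_{\lambda>\Lambda_0}I(\nabla F_\lambda;Y)^*\Big\|_p\le Cp\,\Lambda_0^{1/2-\alpha}.
$$

Choose $\Lambda_0$ so that $\mu C\Lambda_0^{1/2-\alpha}\le1/6$. Expanding the exponential and using $p^p\le3^pp!$, we see that this sum has a finite exponential moment of order $\mu$. The frequencies up to $\Lambda_0$ contribute a bounded amount. Therefore

$$
\sup_\Lambda\mathbb E\exp\big(\mu I(\nabla S_\Lambda F;Y)^*\big)<\infty\qquad\text{for every }\mu>0 .
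$$

The path $(1-\theta)X+\theta\tilde X$ has drift $(1-\theta)F(X)+\theta b$, which is bounded by $C\Theta$. Jensen's inequality in $\theta$ and Lemma 3.1 now give $\mathbb E\exp(\mu A^*)\le C_\mu$ for every $\mu$, uniformly in $h$.

Applying the Cauchy–Schwarz inequality to (5.1) completes the proof. ∎

The scheme depends only on the initial state and on $W$. The theorem therefore also gives pathwise uniqueness, which was not assumed.

### 5.2 A matching lower bound

An *$N$-query algorithm* may use the whole path $W$, independent random numbers, and the values of $F$ at $N$ adaptively chosen points. It returns an estimate $\hat X$ of $X_T$.

**Theorem 5.2 (Optimality).** *Let $\alpha\in(1/2,3/2)$, $L>0$ and $X_0=V_0=0$. There is $c>0$ such that, for every $N$ and every $N$-query algorithm, some smooth gradient field $F$ satisfying Assumption 2.1 has*

$$
\|X_T-\hat X\|_2\ge cN^{-\alpha-1/2}.
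$$

*Proof.* We use forces that depend on and act in the first coordinate only, so we may take $d=1$. Allowing more queries can only help, so we may also take $N$ large.

Put $M=2N$ and fix a nonzero $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$. For $\epsilon\in\{\pm1\}^M$, let

$$
F_\epsilon(x)=M^{-\alpha}\sum_{j=1}^M\epsilon_j\,\varphi\big(M(x-1)-j+1\big).
$$

This force is supported in $[1,2]$. Its second differences are at most $C\min\{M^{-\alpha},M^{2-\alpha}y^2\}\le C|y|^\alpha$. After multiplying $\varphi$ by a small constant, it satisfies Assumption 2.1.

*Step 1: a good event.* Choose $\eta<1/2$ and $\eta'<\min(\alpha,1)$ with $\eta+\eta'>1$. Let $y^\circ_t=Bt^2$, with $B$ so large that $y^\circ_{T/2}\ge3$ and $(y^\circ)'\ge2$ wherever $y^\circ\ge1/2$.

Let $\Omega_0$ be the event that $Y$ is within $1/4$ of $y^\circ$ in $C^1$, and that the $\eta$-Hölder seminorm of $Y'$ is at most $K$. Wiener measure has full support, so $\mathbb P(\Omega_0)>0$ for a fixed large $K$.

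Let $M$ be large and $b^*\le M^{-\alpha}\|\varphi\|_\infty$. On $\Omega_0$, the path $y=Y^b$ crosses $[1,2]$ exactly once, during an interval $J\subset[0,T/2]$. On $J$ we have $1\le y'\le C$ and $\|1/y'\|_{C^\eta}\le C$.

Young's inequality [22] states that $|\int u\,dw|\le C\|u\|_{C^\eta}[w]_{C^{\eta'}}$. Since $[F_\epsilon]_{C^{\eta'}}\le CM^{\eta'-\alpha}$, it gives

$$
|I_t(\nabla F_\epsilon;y)|=\Big|\int_{J\cap[0,t]}\frac{d\,F_\epsilon(y_r)}{y'_r}\Big|\le CM^{\eta'-\alpha}. \tag{5.2}
$$

*Step 2: the effect of one sign.* Let $F^\pm$ be two of these forces that differ only in $\epsilon_j=\pm1$, with solutions $X^\pm$. Apply Theorem 3.1 with $F=G=F^-$ and $\tilde X=X^+$.

On $\Omega_0$, (5.2) gives $A^*\le CM^{\eta'-\alpha}$. The process $R=I(F^+-F^-;X^+)$ is nondecreasing and constant after $T/2$. Since the crossing speed is bounded, $R_T\ge cM^{-1-\alpha}$.

By (3.1), the first two terms on the right of (3.2) are at most $CA^*R_T$. Solving (3.2) for $e$ gives, for large $M$,

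$$
X^+_T-X^-_T\ge\big(\kappa(T/2)-CA^*\big)R_T\ge cM^{-1-\alpha}\qquad\text{on }\Omega_0. \tag{5.3}
$$

This holds for all values of the other signs.

*Step 3: unobserved signs.* Take $\epsilon$ uniformly at random. A query depends on at most one sign, which we disclose to the algorithm. Let $\mathcal G$ be generated by $W$, the algorithm's random numbers and the disclosed signs.

Then $\hat X$ is $\mathcal G$-measurable. Given $\mathcal G$, at least $N$ signs remain independent and uniform. Bessel's inequality and (5.3) yield, on $\Omega_0$,

$$
\mathbb E\big[|X_T-\hat X|^2\mid\mathcal G\big]\ge\sum_{j\text{ undisclosed}}\big(\mathbb E[\epsilon_jX_T\mid\mathcal G]\big)^2\ge cNM^{-2-2\alpha}.
$$

Taking expectations shows that some $\epsilon$ has mean-square error at least $cN^{-1-2\alpha}$. ∎

Theorems 5.1 and 5.2 together determine the cost.

**Corollary 5.1 (Complexity).** *On the class of Assumption 2.1, with $X_0=V_0=0$, root-mean-square accuracy $\varepsilon\to0$ requires a number of force evaluations of exact order $\varepsilon^{-2/(2\alpha+1)}$. UBU attains this order.*

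### 5.3 Error bounds for critical and discontinuous forces

**Theorem 5.3 (Order almost one).** *Let Assumption 2.2 hold. Suppose that $X_0$ has a bounded density and $V_0$ is deterministic. For every $\varepsilon>0$ there is $K$ such that, for every solution of (1.1) and all $h\le1/2$,*

$$
\mathbb P\Big((X-\bar X)^*>h\exp\big(K\sqrt{\log(1/h)}\big)\Big)\le\varepsilon .
$$

*Proof.* Take $\tilde X$ from Proposition 4.2(2). Choose $r$ so that $\Omega_r=\{\Theta\le r\}$ has probability at least $1-\varepsilon/2$. On $\Omega_r$, the drifts $b$ and $F(X)$ are bounded by a constant, and $X,\tilde X$ stay in a fixed ball.

Let $H$ be $F$ times a smooth compactly supported cutoff equal to one on that ball. Then $\int|H(x+y)-H(x)|^2dx\le C|y|$ for $|y|\le 1$. Using Plancherel's theorem and averaging over $|y|\le1/\lambda$, we obtain

$$
\int|\hat H|^2\,d\xi\le C,\qquad\int_{\lambda\le|\xi|\le2\lambda}|\hat H(\xi)|^2\,d\xi\le C\lambda^{-1}\quad(\lambda\ge1). \tag{5.4}
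$$

Write $Y=X_0+Y^0$, where $Y^0$ starts from $(0,V_0)$ and is independent of $X_0$. Let $\nu$ be a finite signed measure on $[0,T]$ and $g\in L^2(\mathbb R^d)$. The density bound and Plancherel's theorem give

$$
\mathbb E\Big|\int g(Y_t)\,\nu(dt)\Big|^2\le C\int|\hat g(\xi)|^2\;\mathbb E\Big|\int \exp(i\xi\cdot Y^0_t)\,\nu(dt)\Big|^2d\xi .
$$

Apply Proposition 4.1 to $x\mapsto \exp(i\xi\cdot x)$. The inner expectation is at most $C(1+|\xi|)^{-1}$ when $\nu$ represents $I_t$. It is at most $C\min\{h,h^4(1+|\xi|)^3\}$ when $\nu$ represents $Q_n$.

Put $G=S_{1/h}H$. Summing (5.4) over dyadic $\lambda$ gives, uniformly in $t$ and $n$,

$$
\mathbb E|I_t(\nabla G;Y)|^2\le C\log(1/h),\qquad \mathbb E|I_t(H-G;Y)|^2+\mathbb E|Q_n(H;Y)|^2\le Ch^2 . \tag{5.5}
$$

Set the drifts to zero whenever they exceed their bound on $\Omega_r$. This changes no path on $\Omega_r$, and it allows us to use Lemma 3.1 with $q=2$. Apply that lemma to the $L^2(0,T)$ norms of the quantities in (5.5), viewing $Q_n$ as a step function of time. Since $F=H$ along $X$ and $\tilde X$ on $\Omega_r$, Minkowski's inequality in $\theta$ and Proposition 4.2(2) give

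$$
\mathbb E\big[\mathbf 1_{\Omega_r}|A|_{L^2}\big]\le C\sqrt{\log(1/h)},\qquad\mathbb E\big[\mathbf 1_{\Omega_r}|R|_{L^2}\big]\le Ch .
$$

By Markov's inequality, outside an event of probability $\varepsilon$ we are in $\Omega_r$, and both norms are at most $4/\varepsilon$ times these bounds. The first inequality of (3.1) and the bound $(\tilde X-\bar X)^*\le Ch^2r$ finish the proof. ∎

## 6 Proof of Proposition 4.1: velocity averaging

We first bound two-time correlations (Lemma 6.1). We then pass from conditional second moments to all moments (Lemma 6.2), and finally treat high and low frequencies separately. Vector-valued functions are handled componentwise.

**Lemma 6.1.** *Let $g\in\mathcal A_\lambda$, let $q$ be a monomial of degree $m\le2$, and put $U_t=g(Y_t)\,q(Y'_t)$. For $0\le s\le t\le T$,*

$$
\big|\mathbb E[U_t\overline{U_s}]\big|\le C\|g\|_\infty^2(1+|v|)^{2m}\exp\big(-c\lambda^2s(t-s)^2\big).
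$$

*Proof.* The cases $s=0$ and $s=t$ are trivial. Otherwise, Gaussian regression gives

$$
Y'_s=\mathbb E[Y'_s\mid Y_s]+\varrho\,\zeta,\qquad\varrho^2=\sigma^2\min_a\int_0^s\big(\psi(r)-a\kappa(r)\big)^2dr,
$$

where $\zeta$ is a standard Gaussian vector independent of $Y_s$. The ratio $\varrho^2/s$ is continuous and positive on $(0,T]$, and tends to $\sigma^2/4$ as $s\to0$. Hence $cs\le\varrho^2\le Cs$.

Condition on $Y_s$ and on the increments of $W$ after time $s$. Then $Y_t=z+\varsigma\zeta$ with $z$ fixed, where

$$
\varsigma=\kappa(t-s)\varrho\ge c\sqrt s\,(t-s).
$$

The product $q(Y'_s)q(Y'_t)$ is a polynomial in $\zeta$ of degree at most four. Its coefficients have expected modulus at most $C(1+|v|)^{2m}$. It thus suffices to show that, for multi-indices $|j|\le4$,

$$
\big|\mathbb E[g(z+\varsigma\zeta)\zeta^j]\big|\le C\exp(-c\varsigma^2\lambda^2)\,\|g\|_\infty .
$$

As a function of $z$, this expectation is obtained from $g$ by the Fourier multiplier $p_j(\varsigma\xi)\exp(-\varsigma^2|\xi|^2/2)$, with $p_j$ a polynomial. We may multiply it by a smooth cutoff to $\{\lambda/4\le|\xi|\le4\lambda\}$. After rescaling $\xi$ by $\lambda$, its derivatives up to order $d+1$ are bounded by $C\exp(-c\varsigma^2\lambda^2)$. The same bound then holds for the $L^1$ norm of its kernel. ∎

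Integrating the lemma and using $\int_0^Ts^{-1/2}ds<\infty$, we get, for every deterministic weight $|w|\le1$,

$$
\mathbb E\Big|\int_0^Tw_tU_t\,dt\Big|^2\le C\lambda^{-1}\|g\|_\infty^2(1+|v|)^{2m}. \tag{6.1}
$$

Next, let $r_j=r_0+jh$ be finitely many points of $[0,T]$, and let $\lambda\ge1/h$. Bound the term $j=0$ trivially and use $r_j\ge jh$ for the others. This gives

$$
\mathbb E\Big|h\sum_jg(Y_{r_j})\Big|^2\le C\|g\|_\infty^2\,h^2\sum_{j=1}^N\Big(1+\frac1{\lambda h\sqrt{jh}}\Big)\le Ch\|g\|_\infty^2 . \tag{6.2}
$$

**Lemma 6.2.** *Let $B$ be right-continuous and adapted to the Brownian filtration, with $B_0=0$. Suppose that a random variable $\Gamma\ge0$ satisfies $\mathbb E[|B_T-B_t|^2\mid\mathcal F_t]\le\Gamma^2$ almost surely, for every $t$. Then $\|B^*\|_p\le Cp\|\Gamma\|_p$ for all $p\ge2$.*

*Proof.* We may assume that $B$ is real and $\Gamma\in L^p$. The continuous martingale $M_t=\mathbb E[B_T\mid\mathcal F_t]$ satisfies $(B-M)^*\le\Gamma$ and

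$$
\mathbb E[\langle M\rangle_T-\langle M\rangle_t\mid\mathcal F_t]=\operatorname{Var}(B_T\mid\mathcal F_t)\le\Gamma^2 .
$$

Garsia's lemma [11, Chapter VI] says that such a conditional bound on a continuous increasing process implies $\|\langle M\rangle_T\|_k\le k\|\Gamma^2\|_k$ for $k\ge1$. Take $k=p/2$ and use the Burkholder–Davis–Gundy inequality in the form $\|(M-M_0)^*\|_p\le C\sqrt p\,\|\langle M\rangle_T^{1/2}\|_p$ [4]. Since $|M_0|\le\Gamma$, the claim follows. ∎

*Proof of Proposition 4.1.* By the Markov property, (6.1) and (6.2) also hold conditionally on $\mathcal F_t$ for the remaining time interval, with $v$ replaced by $Y'_t$. Lemma 6.2 therefore gives

$$
\Big\|\sup_{t\le T}\Big|\int_0^tw_rU_r\,dr\Big|\Big\|_p\le Cp\,\lambda^{-1/2}\|g\|_\infty\big\|(1+(Y')^*)^m\big\|_p . \tag{6.3}
$$

With $m=0$ and $w=1$, this is (4.1).

For $\lambda\ge1/h$, the same argument applied to (6.2) bounds the maximal midpoint sum by $C_ph^{1/2}\|g\|_\infty$. Together with (4.1), this proves (4.2) for such $\lambda$.

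For the remaining cases, put $\varpi(u)=\frac12\operatorname{dist}(u,\mathbb Z)^2$. Two integrations by parts on each half-step give

$$
Q_n(g;Y)=h^2\int_0^{t_n}\varpi(r/h)\,d\big(\nabla g(Y_r)Y'_r\big),
$$

and Itô's formula gives

$$
d\big(\nabla g(Y)Y'\big)=\nabla^2g(Y)[Y',Y']\,dr+\nabla g(Y)\big(\sigma\,dW-\gamma Y'dr\big).
$$

By the Burkholder–Davis–Gundy inequality, the second term contributes at most $C_ph^2(1+|v|)\|\nabla g\|_\infty$. Bounding the first term trivially proves (4.3).

If $g\in\mathcal A_\lambda$, we instead apply (6.3) with $m=2$ to the entries of $\nabla^2g$. The first term then contributes at most $C_ph^2\lambda^{3/2}(1+|v|)^2\|g\|_\infty$. This proves (4.2) for $\lambda\le1/h$. ∎

## 7 Proof of Proposition 4.2: adapted interpolations

For any drift $b$, put $\Delta=Y^b-\bar X$. Away from the midpoints,

$$
\Delta'_t+\gamma\Delta_t=P_t,\qquad P_t:=\int_0^tb_r\,dr-h\sum_{s_k<t}f_k, \tag{7.1}
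$$

and at the grid points,

$$
D_{t_n}+Q_n(F;\tilde X)=P_{t_n}+h\sum_{k<n}\big(f_k-F(\tilde X_{s_k})\big). \tag{7.2}
$$

For continuous forces we extrapolate earlier kicks. For discontinuous forces we match the numerical positions exactly at the midpoints.

*Proof of (1).* Put $f_{-1}=f_{-2}=F(X_0)$ and

$$
b_t=2f_{k-1}-f_{k-2},\qquad t\in[t_k,t_{k+1}).
$$

This drift is adapted, and $b^*\le C\Theta$ by (2.1). Direct summation gives

$$
P_{t_n}=-h(f_{n-1}-f_{n-2}),\qquad P^*\le Ch\Theta,\qquad\int_{t_k}^{t_{k+1}}P_t\,dt=\frac{h^2}2(f_{k-2}-f_k).
$$

The last expression telescopes, so $\Pi_t=\int_0^tP_r\,dr$ satisfies $\Pi^*\le Ch^2\Theta$. By (7.1),

$$
\Delta_t=\Pi_t-\gamma\int_0^t\psi(t-r)\Pi_r\,dr,
$$

and hence $\Delta^*\le Ch^2\Theta$.

Now (2.1) and (2.3) give

$$
|f_k-f_{k-1}|+|b_t-F(\tilde X_t)|\le Ch^\beta\Theta,\qquad|f_k-F(\tilde X_{s_k})|\le Ch^{2\beta}\Theta .
$$

In particular, $|P_{t_n}|+|D_t-D_{t_n}|\le Ch^{1+\beta}\Theta$ for $t\in[t_n,t_{n+1}]$. Since $h^{1+\beta}\le h^{2\beta}=h^{\alpha+1/2}$, the velocity bound follows from (7.1) and the bound on $D$ from (7.2). ∎

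*Proof of (2).* Let $\phi(u)=u(1-u)^2$. Define $\Delta=0$ on $[0,s_0]$ and

$$
\Delta_t=-h^2f_k\,\phi\big((t-s_k)/h\big),\qquad t\in[s_k,s_{k+1}]\cap[0,T].
$$

Between the midpoints, put $b=\Delta''+\gamma\Delta'$. This drift is adapted and bounded by $C\Theta$.

The function $\Delta$ is continuous, and $\Delta'$ jumps by $-hf_k$ at $s_k$. Thus (7.1) holds, which means that $Y^b=\bar X+\Delta$. Clearly $\Delta^*\le Ch^2\Theta$ and $P^*\le Ch\Theta$.

Since $\tilde X_{s_k}=\bar X_{s_k}$, the sum in (7.2) vanishes. Finally, $|D_t-D_{t_n}|\le Ch\Theta$ on each step, because $F$ grows at most linearly. ∎

## 8 Conclusion

For position-dependent forces of regularity $\alpha\in(1/2,3/2)$, the optimal strong order for ULD is $\alpha+1/2$, and UBU attains it on a uniform grid. At the critical regularity, which includes forces of bounded variation, the position converges with every order below one.

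The results have three limitations. The constants depend on the dimension and on the time horizon. The force may not depend on time or velocity, apart from linear friction. Theorem 5.3 holds in probability and for a random initial position, and we do not know whether its subpolynomial factor is necessary.
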